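\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{radius}}
\newcommand{\RPM}{\textsc{RPTree-Max}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fct}[lem]{Fact}

\title{A Potential Function for Random Projection Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhesi and Kar proved that, on data of doubling dimension $d$, the \RPM\ structure shrinks all of its cells by a factor $s\ge2$ within $O(d\log s\log sd)$ levels. We give a short, self-contained proof. It assigns to each cell a potential whose expected value contracts by a fixed factor at every split, and it needs no induction on $s$. The resulting bound, $O(d\log 2d\log s)$, is logarithmic in $s$, as Dhesi and Kar had asked. A weighted form of the same potential gives the optimal bound $O(d\log s)$. We also give short proofs of their packing lemma and of their theorem on local covariance dimension.
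\end{abstract}

\section{Introduction}
Data structures that recursively partition $\R^D$ tend to pay heavily for the ambient dimension: a $k$-d tree may need $D$ levels merely to halve the size of its cells \cite{DF}. Many data sets, however, have far fewer degrees of freedom than coordinates. One would like a structure that is governed by this intrinsic dimension without being told its value.

The random projection trees of Dasgupta and Freund \cite{DF} are such structures. On data of doubling dimension $d$, the variant called \RPM\ halves the radius of all cells in $O(d\log d)$ levels with constant probability. This guarantee has been applied to regression \cite{Kpo}, and related guarantees are known for other trees \cite{VKD,Vem}.

The halving guarantee cannot simply be repeated, since the first round produces many cells and any of them may fail in the second. Dhesi and Kar \cite{DK} overcame this and showed that $O(d\log s\log sd)$ levels reduce all radii by a factor $s$. Theirs is the only earlier proof that we know of. It imports three estimates on random projections from \cite{DF}, bounds the probabilities of good and bad splits for a pair of tiny balls, and follows each pair down the tree by a recursion. It then speeds up the recursion by an induction on $s$, conditioning on the event that all cells have already shrunk.

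\subsection{Contributions}
Our main contribution is a simpler proof of this size reduction theorem \cite[Theorem 5]{DK}. We prove two estimates from scratch and use them to show that a single split contracts a potential. Markov's inequality then finishes the proof. Each cell is examined only at its own scale, so the factor $s$ does not appear until the last step. We also obtain the following.
\begin{enumerate}
\item \textbf{Size reduction}: The proof gives $O(d\log 2d\log s)$ levels, which answers a question in \cite{DK}. Adding weights gives $O(d\log s)$, which is optimal and removes the factor $\log d$ from \cite{DF} even for $s=2$.
\item \textbf{Packing}: The packing bound of \cite{DK} becomes polynomial in the ratio of the radii for fixed $d$.
\item \textbf{Local covariance dimension}: The remaining main result of \cite{DK} follows in a few lines from an inequality of Federer.
\end{enumerate}

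Several ingredients come from earlier work. Covering a cell by small balls, and playing the chance of separating two balls against the chance of cutting one, is the method of \cite{DF}. Lemmas~\ref{sep} and~\ref{cut} are versions of estimates in \cite{DF,DK}, and the second is proved by a form of chaining \cite{Dud,IN}. Counting the children that meet both balls of a pair underlies the recursion in \cite{DK}, and is explicit in Guha's halving lemma for axis-parallel cuts \cite[Lemma 3]{Guha}. Covering pairs of points by products of small sets is the idea of well-separated pair decompositions \cite{CK}. What we add is the potential, which treats all pairs and all scales in one inequality.

\subsection{Organization of the paper}
Section~\ref{structure} describes the data structure and Section~\ref{size} contains the whole proof of the size reduction theorem. The later sections are not needed for it. They treat the optimal bound (Section~\ref{optimal}), packing (Section~\ref{packing}) and manifolds (Section~\ref{manifold}). The one result quoted without proof is marked as a \emph{Fact} and is used only in Section~\ref{manifold}. We write $B(z,\rho)$ for a closed ball and $\log$ for the logarithm to base $2$.

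\section{The \RPM\ structure}\label{structure}
\begin{defn}
A set $S\subset\R^D$ has doubling dimension at most $d$ if its intersection with any ball can be covered by $2^d$ balls of half the radius.
\end{defn}
We take $d\ge1$ to be an integer. The property passes to subsets.

The tree is built on a finite data set, and we identify a cell with the data it contains. A cell $A$ is split, using fresh randomness, as follows.
\begin{enumerate}
\item Take any point of $A$, and let $\Delta$ be its largest distance to a point of $A$.
\item Draw a random direction $v$, and let $m$ be a median of the values $v\cdot x$, $x\in A$.
\item Draw $t$ uniformly from $[m-6\Delta,m+6\Delta]$. The children are $A_1=\{x\in A:v\cdot x<t\}$ and $A_2=A\setminus A_1$.
\end{enumerate}
Both $\Delta$ and $\rad(A)$ lie between $\diam(A)/2$ and $\diam(A)$, and we use nothing else about them.

Compared with \cite{DF,DK}, we have multiplied $v$ and $t$ by $\sqrt D$. Thus $v$ is uniform on the sphere of radius $\sqrt D$ or, as in the analyses in those papers, a standard Gaussian vector. In either case $v$ is symmetric, and for every $u\in\R^D$,
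\begin{equation}\label{mom}
\E(v\cdot u)^2=\|u\|^2,\qquad \E|v\cdot u|\ge\sqrt{2/\pi}\,\|u\|,\qquad \E e^{v\cdot u}\le e^{\|u\|^2/2}.
\end{equation}
These are equalities for a Gaussian. For the sphere, write a Gaussian as $\xi v$ with $\xi\ge0$ independent of $v$ and $\E\xi^2=1$, and use $\E\xi\le1\le\E\xi^{2j}$ for $j\ge1$.

A split \emph{separates} two points if it sends them to different children. It \emph{cuts} a set if it separates two points of that set.

\section{A size reduction lemma for \RPM}\label{size}
\begin{thm}[\textbf{Main}]\label{main}
There is an absolute constant $c$ for which the following holds. Let $C$ be a cell of an \RPM\ whose data have doubling dimension at most $d$, and let $s\ge2$ and $0<\delta<1$. With probability at least $1-\delta$ over the subtree of $C$, all descendants more than
\[
c\,\bigl(d\log 2d\,\log s+\log(1/\delta)\bigr)
\]
levels below $C$ have radius at most $\rad(C)/s$.
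\end{thm}
Since $\log 2d\le\log sd$, the case $\delta=1/4$ contains the theorem of \cite{DK}.

Throughout, $A$ is a cell of positive diameter in the subtree of $C$. We first show that a split is likely to separate distant points and unlikely to cut a small set.

\begin{lem}\label{sep}
A split of $A$ separates given points $x,y\in A$ with probability at least $\|x-y\|/(96\Delta)$.
\end{lem}
\begin{proof}
At least half of the points $a\in A$ satisfy $|v\cdot(a-x)|\ge|m-v\cdot x|$. Hence
\[
\E(m-v\cdot x)^2\le\frac{2}{|A|}\sum_{a\in A}\|a-x\|^2\le8\Delta^2,
\]
and the same holds for $y$. Let $F$ be the event that $v\cdot x$ or $v\cdot y$ lies outside $[m-6\Delta,m+6\Delta]$. By Markov's inequality, $F$ has probability at most $2\cdot8/36=4/9$. For $v$ outside $F$, the threshold separates $x$ and $y$ with probability $|v\cdot(x-y)|/(12\Delta)$. By \eqref{mom} and Cauchy--Schwarz,
\[
\E\bigl[|v\cdot(x-y)|\,(1-\one_F)\bigr]\ge\Bigl(\sqrt{2/\pi}-\tfrac23\Bigr)\|x-y\|\ge\tfrac18\|x-y\|.\qedhere
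\]
\end{proof}

\begin{lem}\label{cut}
A split of $A$ cuts a given set $P\subseteq A\cap B(z,\rho)$ with probability at most $\rho\sqrt d/\Delta$.
\end{lem}
\begin{proof}
Let $G$ be any random vector for which $\kappa=\sup_{\|u\|\le3}\E e^{G\cdot u}$ is finite. We claim that for all $z$, all $\rho>0$ and all nonempty $P\subseteq C\cap B(z,\rho)$,
\begin{equation}\label{chain}
\E\max_{x\in P}e^{G\cdot(x-z)/\rho}\le4^d\kappa.
\end{equation}
Let $K$ be the supremum of the left side over all such $z,\rho,P$. It is finite, being at most $|C|\kappa$. Cover $P$ by at most $2^d$ balls $B_i=B(z_i,\rho/2)$ that meet $P$, so that $\|z_i-z\|\le3\rho/2$. By Cauchy--Schwarz, the left side of \eqref{chain} is at most
\[
\sum_i\Bigl(\E e^{2G\cdot(z_i-z)/\rho}\Bigr)^{1/2}\Bigl(\E\max_{x\in P\cap B_i}e^{G\cdot(x-z_i)/(\rho/2)}\Bigr)^{1/2}\le2^d\sqrt{\kappa K}.
\]
Thus $K\le2^d\sqrt{\kappa K}$, which proves the claim.

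Now take $G=\sqrt d\,v$, for which $4^d\kappa\le4^de^{9d/2}\le e^{6d}$. Jensen's inequality gives $\E\max_{x\in P}v\cdot(x-z)\le6\rho\sqrt d$. By symmetry, the projection of $P$ spans an interval of expected length at most $12\rho\sqrt d$. To cut $P$, the threshold must land in this interval, and its density given $v$ is at most $1/(12\Delta)$.
\end{proof}

We now define the potential. Put
\[
k=12+\lceil\tfrac12\log d\rceil,\qquad \epsilon=2^{-k},\qquad p=2kd+11.
\]
The \emph{scale} of $A$ is the integer power of two $\sigma=\sigma(A)$ with $\sigma/2<\diam(A)\le\sigma$. Note that $\sigma/4<\Delta\le\sigma$. Call $(x,y)\in A\times A$ a \emph{far pair} if $\|x-y\|>\sigma/2$. Call a nonempty subset of $A$ a \emph{piece} if it lies in a ball of radius $\epsilon\sigma$. Let $n(A)$ be the least number of products $P\times Q$ of pieces that cover all far pairs, and set
\[
\Phi(A)=n(A)\,\sigma(A)^p.
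\]
Cells with at most one point have potential $0$.

There is always a far pair. Also, $A$ lies in a ball of radius $\sigma$, so $k$ uses of the doubling property cover it by $2^{kd}$ pieces. Therefore
\begin{equation}\label{range}
1\le n(A)\le2^{2kd}=2^{p-11}.
\end{equation}
The idea is that $n$ contracts while the scale stays fixed. When the scale drops, $n$ may jump back up, but the factor $\sigma^p$ more than pays for this.

\begin{lem}\label{drift}
$\E[\Phi(A_1)+\Phi(A_2)]\le(1-2^{-9})\,\Phi(A)$.
\end{lem}
\begin{proof}
Fix a smallest cover of the far pairs of $A$. Each product $P\times Q$ in it contains a far pair $(x,y)$. Let $X_{PQ}$ be the number of children that meet both $P$ and $Q$. Then
\[
X_{PQ}\le1-\one[x,y\text{ are separated}]+\one[P\text{ is cut}]+\one[Q\text{ is cut}].
\]
Indeed, if $x$ and $y$ go to the same child, the other child meets $P$ only if $P$ is cut. If they are separated, the child containing $y$ meets $P$ only if $P$ is cut, and the child containing $x$ meets $Q$ only if $Q$ is cut. Lemmas~\ref{sep} and~\ref{cut} give
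\begin{equation}\label{pair}
\E X_{PQ}\le1-\tfrac1{192}+8\epsilon\sqrt d\le1-\tfrac1{192}+2^{-9}.
\end{equation}

If a child $A_i$ still has scale $\sigma$, its far pairs are covered by the nonempty products $(P\cap A_i)\times(Q\cap A_i)$. Such children therefore have total potential at most $\sigma^p\sum X_{PQ}$, where the sum has $n(A)$ terms. By \eqref{range}, any other child has potential at most $2^{p-11}(\sigma/2)^p\le2^{-11}\Phi(A)$. Altogether,
\[
\E[\Phi(A_1)+\Phi(A_2)]\le\bigl(1-\tfrac1{192}+2^{-9}+2\cdot2^{-11}\bigr)\Phi(A)\le(1-2^{-9})\,\Phi(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\diam(C)>0$. By Lemma~\ref{drift}, the cells $\ell$ levels below $C$ have expected total potential at most $e^{-\ell/512}\Phi(C)$. By \eqref{range}, $\Phi(C)\le(4\diam(C))^p$, while a cell of diameter greater than $r$ has potential greater than $r^p$. Hence
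\begin{equation}\label{count}
\E\,\#\{\text{cells $\ell$ levels below $C$ of diameter}>r\}\le\Bigl(\frac{4\diam(C)}{r}\Bigr)^pe^{-\ell/512}.
\end{equation}
Take $r=\rad(C)/s\ge\diam(C)/(2s)$. The right side is at most $\delta$ once
\[
\ell\ge512\bigl(p\ln 8s+\ln(1/\delta)\bigr).
\]
So with probability at least $1-\delta$, all cells at that level, and hence all deeper cells, have diameter and radius at most $r$. Since $p=O(d\log 2d)$, the theorem follows.
\end{proof}

\section{An optimal size reduction lemma}\label{optimal}
\begin{thm}\label{opt}
Theorem~\ref{main} holds with $d$ in place of $d\log 2d$.
\end{thm}
The order $d\log s$ is optimal for any binary tree. A sufficiently fine net of the unit ball of $\R^d$ has doubling dimension $O(d)$, and by comparing volumes, covering it takes at least $s^d/2$ balls of radius $1/s$.

The factor $\log 2d$ arose because pieces had to have radius of order $\sigma/\sqrt d$ in order to be cut rarely. We now use larger pieces, and weight them so that a sliver cut from a piece counts for little. This softening is in the spirit of the soft Hamming distance of Plan and Vershynin \cite{PV}.

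\begin{proof}
Reset $\epsilon=2^{-13}$ and $p=30d+13$, and write $\rho=\epsilon\sigma$. Let $G=(v_1+\dots+v_T)/4$, where the $v_i$ are copies of $v$, the integer $T$ equals $j\ge0$ with probability $2^{-j-1}$, and all of these are independent of each other and of the tree. By \eqref{mom}, $\kappa\le\sum_j2^{-j-1}e^{9j/32}<2$. Replacing $T$ by $T+1$ at most doubles the probability of each value, so
\begin{equation}\label{shift}
\E f(G\pm v/4)\le2\,\E f(G)\qquad\text{for all measurable }f\ge0.
\end{equation}

A piece $P$ now comes with a center $z$ such that $P\subseteq B(z,\rho)$, and its subsets keep that center. Define
\[
M(P)=\max_{x\in P}e^{G\cdot(x-z)/\rho},\qquad w(P)=\E_G M(P),
\]
both being $0$ for the empty set. Jensen's inequality and \eqref{chain} give $1\le w(P)\le2\cdot4^d$ for nonempty $P$. Let $n(A)$ be the infimum of $\sum w(P)w(Q)$ over covers of the far pairs by products of pieces. Then $1\le n(A)\le2^{26d}(2\cdot4^d)^2=2^{p-11}$, as in \eqref{range}.

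Write $P_i=P\cap A_i$ and $Q_i=Q\cap A_i$. It suffices to prove the following analogue of \eqref{pair} for every product $P\times Q$ that contains a far pair:
\begin{equation}\label{wpair}
\E\sum_{i=1,2}w(P_i)w(Q_i)\le\bigl(1-\tfrac1{192}+2^{-9}\bigr)w(P)w(Q).
\end{equation}
The last paragraph of the proof of Lemma~\ref{drift} then applies to any cover by such products. Taking the infimum over covers gives that lemma, and hence \eqref{count}, with $p=O(d)$.

Put $L(P)=\min\{M(P_1),M(P_2)\}$, and let $\eta=\pm1$ be the sign of $t-v\cdot z$. Points $x$ on the side of the split opposite to $z$ satisfy $\eta\,v\cdot(x-z)\ge|t-v\cdot z|$. Hence
\[
L(P)\le e^{-|t-v\cdot z|/(4\rho)}\max_{x\in P}e^{(G+\eta v/4)\cdot(x-z)/\rho}.
\]
Integrating over $t$ on each side of $v\cdot z$ and using \eqref{shift}, we get
\[
\E L(P)\le2\cdot\frac{4\rho}{12\Delta}\cdot2w(P)\le\tfrac{16}3\,\epsilon\,w(P).
\]

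Define $M(Q)$, $M(Q_i)$ and $L(Q)$ using an independent copy $G'$ of $G$. Let $x\in P$ and $y\in Q$ attain $M(P)$ and $M(Q)$. These points depend only on $G$ and $G'$, and $\|x-y\|>\sigma/2-4\rho$. The two cases in the proof of Lemma~\ref{drift} now give
\[
\sum_{i=1,2}M(P_i)M(Q_i)\le M(P)M(Q)\,\one[x,y\text{ are not separated}]+L(P)M(Q)+M(P)L(Q).
\]
Take expectations, applying Lemma~\ref{sep} conditionally on $G$ and $G'$. This proves \eqref{wpair}, because
\[
1-\frac{1/2-4\epsilon}{96}+\frac{32}3\epsilon\le1-\frac1{192}+2^{-9}.\qedhere
\]
\end{proof}

\section{A packing lemma for \RPM}\label{packing}
A cell \emph{meets} a ball if one of its data points lies in the ball.

\begin{thm}\label{pack}
Let the data set $S$ have doubling dimension at most $d$, and fix a ball $B$ of radius $R\ge2r$. With probability at least $3/4$, every family of disjoint cells that meet $B$ and have radius greater than $r$ has at most $(dR/r)^{O(d)}$ members.
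\end{thm}
The bound in \cite{DK} is $(R/r)^{O(d\log d\log(dR/r))}$. We keep their plan of first trapping $B$ in a small cell. We use $p=O(d)$ from Section~\ref{optimal}. With the $p$ of Section~\ref{size}, the same proof gives $(dR/r)^{O(d\log2d)}$, which already implies their bound.

\begin{proof}
Assume that $P=S\cap B$ is nonempty. The cells containing all of $P$ form a path from the root. Once this path reaches scale $\sigma$, by \eqref{count} it still has that scale $\ell$ levels later with probability at most $\min\{1,8^pe^{-\ell/512}\}$. So it has $O(p)$ cells of scale $\sigma$ in expectation. By Lemma~\ref{cut}, the split of each of these cuts $P$ with conditional probability at most $4R\sqrt d/\sigma$.

Let $\sigma^*=c'p\sqrt d\,R$ for a large absolute constant $c'$. Summing over the scales $\sigma>\sigma^*$, we see that with probability at least $7/8$ the path reaches a cell of diameter at most $\sigma^*$. Condition on the first such cell $C$. Summing \eqref{count} over $\ell$, its subtree has at most $513(4\sigma^*/r)^p$ cells of diameter greater than $r$ in expectation. With probability at least $7/8$ it has at most eight times that many. Finally, a disjoint family of cells meeting $B$ either lies in this subtree or consists of a single ancestor of $C$.
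\end{proof}

\section{Local covariance dimension of a smooth manifold}\label{manifold}
A data set has \emph{local covariance dimension} $(d,\epsilon,r)$ if, for every ball of radius $r$, some $d$-dimensional subspace carries at least a $1-\epsilon$ fraction of the variance of the data in that ball. Let $\M\subset\R^D$ be a closed smooth $d$-dimensional submanifold of reach at least $\tau$. This means that every point at distance less than $\tau$ from $\M$ has a unique nearest point on $\M$. The reach is the parameter called the condition number in \cite{DK}.

\begin{thm}\label{cov}
Every finite $S\subset\M$ has local covariance dimension $(d,\epsilon,r)$ for all $0<\epsilon<1$ and $r\le\tau\sqrt{\epsilon/2}$.
\end{thm}
The radius obtained in \cite{DK} is $\tau\sqrt\epsilon/3$. As there, we use the tangent space at a point near the mean.

\begin{fct}[Theorem 4.18 of \cite{Fed}]\label{federer}
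For $q,x\in\M$, the distance from $x-q$ to the tangent space $T_q\M$ is at most $\|x-q\|^2/(2\tau)$.
\end{fct}

\begin{proof}[Proof of Theorem~\ref{cov}]
Let $X$ be uniform on the data in a ball of radius $r$, with mean $\mu$ and variance $V=\E\|X-\mu\|^2$. Let $q$ be one of these data points nearest to $\mu$. Then $\E\|X-q\|^2=V+\|q-\mu\|^2\le2V$ and $\|X-q\|\le2r$. If $\Pi$ is the orthogonal projection onto the normal space at $q$, Fact~\ref{federer} gives
\[
\E\|\Pi(X-\mu)\|^2\le\E\|\Pi(X-q)\|^2\le\frac{\E\|X-q\|^4}{4\tau^2}\le\frac{2r^2}{\tau^2}V\le\epsilon V.\qedhere
\]
\end{proof}

\section{Conclusion}
The size reduction guarantee for \RPM\ follows from one inequality about one split (Lemma~\ref{drift}). That inequality uses the splitting rule only through Lemmas~\ref{sep} and~\ref{cut}, so the argument applies to any rule with similar estimates. We have not tried to optimize constants. Two questions remain: whether the packing bound can be lowered to $(R/r)^{O(d)}$, and the question of \cite{DK} whether some variant of the tree combines these guarantees with depth polylogarithmic in the number of points.

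\end{document}
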